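\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\op}[1]{\textsc{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\Paragraph}[1]{\medskip\noindent{\bf #1.\ }}

\title{\bf Approximate Convex Hulls with\\ Constant-Time Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an approximate convex hull of a point set, in any fixed dimension, can be maintained under insertions and deletions in constant amortized time per update. The approximation is an $\eps$-kernel, a subset that preserves the width of the set in every direction to within a factor $1-\eps$, for any fixed $\eps>0$. The data structure is deterministic and runs on a standard word RAM. The best previous update times, due to Chan, were $O(\log n)$ for $n$ points and $O(\log\log U)$ for integer coordinates bounded by $U$.

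As a consequence, $(1+\eps)$-approximations to the width, the diameter, the smallest enclosing cylinder, the smallest bounding box and the thinnest spherical shell can all be maintained in constant amortized time per update.
\end{abstract}

\section{Introduction}

For a finite multiset $P\subset\mathbb R^d$ and a direction $v$, let
$\wid(P,v)=\max_{p\in P}\langle v,p\rangle-\min_{p\in P}\langle v,p\rangle$.
A subset $Q\subseteq P$ is an \emph{$\eps$-kernel}~\cite{AHV} if
\[
\wid(Q,v)\ge(1-\eps)\wid(P,v)\qquad\text{for every }v .
\]
A kernel approximates the convex hull in an affine-invariant sense, so it remains informative when the hull is very thin.

Matias, Vitter, and Young~\cite{MVY} showed that tolerating a small error can reduce the cost of a dynamic data structure to a constant. Their geometric example was a planar approximate hull, maintained under insertions only, with error measured against the diameter. Later work added deletions, higher dimensions and the stronger guarantee of a kernel, but gave up constant time. We show that all of these can be had together. For fixed $d$ and $\eps$ the bounds are as follows.
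\[
\begin{tabular}{|l||c|c|c|c|}\hline
 & deletions & dimension & error relative to & update time\\ \hline\hline
Matias et al.~\cite{MVY} & no & $2$ & diameter & $O(1)$\\ \hline
Janardan~\cite{Jan} & yes & $2$ & diameter & $O(\log n)$\\ \hline
Agarwal et al.~\cite{AHV} & yes & $d$ & each width & $\log^{O(d)}n$\\ \hline
Chan~\cite{Chan09} & yes & $d$ & each width & $O(\log n)$ or $O(\log\log U)$\\ \hline
this paper & yes & $d$ & each width & $O(1)$\\ \hline
\end{tabular}
\]

\begin{theorem}\label{main}
Fix $d$ and let $0<\eps\le 1/2$. On a RAM with $w$-bit words, an $\eps$-kernel of size $O(\eps^{-(d+1)})$ of a multiset of points in $\mathbb Z^d$ with $O(w)$-bit coordinates can be maintained deterministically, under insertions and deletions, in $\eps^{-O(1)}$ amortized time per update. Initialization takes $(w/\eps)^{O(1)}$ time, and the space is $O(n)+(w/\eps)^{O(1)}$ words for $n$ points. The hidden constants depend only on $d$.
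\end{theorem}

\subsection{Description of the data structure}

In one dimension a solution is short. Take a median as the origin and bucket the points by the sign and the leading bits of their offsets. The approximate van Emde Boas structure of~\cite{MVY} finds the outermost nonempty buckets, and the median needs replacing only after many updates.

In higher dimensions the coordinate system must follow the hull, which can flatten in a new direction after every deletion. We can still bucket the points by the magnitudes of their distances from flats spanned by a few \emph{anchor} points. This leaves $w^{O(1)}$ representatives. Combining them in a binary tree costs $O(\log w)$ per update, and this is the cost we must remove. The coordinates fill a word, so there is no room to process several points at once.

We make room by recursing on precision. If magnitudes are measured very coarsely, there are only constantly many buckets. Within a bucket, a change of coordinates shortens the numbers by a large constant factor $\kappa$. We repeat this inside each bucket. The recursion has $\Theta(\log w)$ levels, but level $j$ works with $(w/\kappa^j)$-bit numbers, and so can handle a batch of $R^j$ points in a constant number of word operations.

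Two further properties make this pay. First, each level reports a summary that stays valid through $R^j$ deletions, so deletions too are handled in batches. Second, replacing anchors multiplies the traffic from one level to the next by a constant that does not depend on $\kappa$. We choose $R$ to be twice that constant, and then choose $\kappa$ large enough for the batches to fit. The costs of the levels form a geometric series.

\subsection{Outline}

Section~\ref{sec:app} derives applications from Theorem~\ref{main}. Section~\ref{sec:rel} reviews earlier work and Section~\ref{sec:model} fixes the model. The theorem is proved in Section~\ref{sec:ds}. Section~\ref{sec:concl} lists what remains open.

\section{Applications}\label{sec:app}

In this section $d$ and $\eps$ are constants, so the kernel $Q$ has constant size. The reductions are standard~\cite{AHV}; the update times are new. We use the following consequence of the definition. For any affine function $f$, each end of the range of $f$ on $P$ is within $\eps(\max_Pf-\min_Pf)$ of the corresponding end on $Q$. Hence
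\begin{equation}\label{affine}
\max_Q|f|\ge(1-2\eps)\max_P|f| .
\end{equation}

\subsection{Dynamic convex hull}

\begin{theorem}
In constant amortized time per update, one can maintain a polytope contained in the convex hull of $P$ and within distance $\eps\cdot\operatorname{diam}(P)$ of each point of that hull. Membership in the polytope can be tested in constant time. Given a direction $v$, one can find in constant time a point $q\in P$ with $\langle v,q\rangle\ge\max_{p\in P}\langle v,p\rangle-\eps\wid(P,v)$.
\end{theorem}

\noindent{\bf Analysis.}
The polytope is the hull of $Q$, and queries are answered by brute force on $Q$. The bound on $\langle v,q\rangle$ was observed above. Applied to all unit vectors $v$, it gives the bound on the distance.

\subsection{Extent measures}

\begin{theorem}
Each of the following can be maintained to within a factor $1+\eps$ in constant amortized time per update: the diameter, the width, the radius of the smallest enclosing ball or cylinder, the volume of the smallest bounding box, and the least thickness of an enclosing spherical shell.
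\end{theorem}

For the cylinder, a constant update time was known only with randomization and a constant approximation factor~\cite{Chan09}.

\Paragraph{Analysis}
The diameter is the largest width in a unit direction. Slabs, balls, cylinders and boxes are intersections of slabs with a common center. By~(\ref{affine}), if such a body contains $Q$, then its dilation by $1/(1-2\eps)$ contains $P$.

For shells, keep a kernel of the lifted points $(p,\|p\|^2)$. Suppose that $Q$ lies between radii $r$ and $r+t$ about some center. By~(\ref{affine}), the squared distances of $P$ from that center leave this range by at most $\tau=O(\eps)\,t(r+t)$. The outer radius therefore grows by $O(\eps t)$, and the inner radius shrinks by at most $\min(\sqrt\tau,\tau/r)=O(\sqrt\eps\,t)$. In all cases it suffices to run Theorem~\ref{main} with a smaller constant $\eps$.

It remains to approximate the measure $\mu(Q)$ in constant time. It is a semialgebraic function of the coordinates of $Q$. By quantifier elimination, the test $\mu(Q)\le t$ reduces to the signs of a fixed set of polynomials. Moreover $\mu(Q)$ is a root of one of $O(1)$ nonzero polynomials $\sum a_i\xi^i$ whose coefficients can be computed in constant time. At a nonzero root two terms are comparable in size, so the root is within a constant factor of some $|a_i/a_j|^{1/(j-i)}$. Most-significant-bit computations give $O(1)$ candidate magnitudes, and $O(1)$ tests finish the job.

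\section{Related work}\label{sec:rel}

The closest work is Chan's~\cite{Chan09}, which has the bounds in the table and a better dependence on $\eps$ than ours. Bucketing by magnitude, and postponing rebuilding by relying on deep parts of the point set, both belong to that line of work. We do not claim the intermediate structure of Section~\ref{sec:inter} as a new idea. Our contribution is the recursion of Section~\ref{sec:full}.

\Paragraph{Convex hull algorithms}
Approximate hulls go back to Bentley, Faust, and Preparata~\cite{BFP}. The dynamic structures of~\cite{Jan,MVY} measure error against the diameter, and so do not approximate the width. The insertion-only bound of~\cite{MVY} remains constant for error $1/\mathrm{polylog}(n)$, which ours does not. Exact planar hulls can be maintained in logarithmic amortized time~\cite{BJ}.

\Paragraph{Kernels}
Kernels were introduced by Agarwal, Har-Peled, and Varadarajan~\cite{AHV}. The insertion-only case is treated in~\cite{Chan06}, the number of changes per update in~\cite{APY}, and general dynamic coresets in~\cite{HK}. Choosing a basis greedily and laying a grid over it is the method of~\cite{BH,AHV}. Kernels that tolerate the removal of a few points appear in~\cite{HW,AHY}. We need a version that can be computed in a constant number of parallel steps, and we accept a larger size to get it.

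\Paragraph{Computation on packed words}
Processing many short numbers with one multiplication is due to Paul and Simon~\cite{PS}; see also~\cite{KR,FW}. Chan and P\u{a}tra\c{s}cu~\cite{CP1,CP2} reduce precision by changes of coordinates in order to pack geometric objects for point location. Moving updates down a tree in batches is the idea of Arge's buffer tree~\cite{Arge}.

\section{Model of computation}\label{sec:model}

We use a RAM with $w$-bit words and constant-time addition, subtraction, multiplication, division, shifts, bitwise operations and addressing. A word can address the memory used. The most significant bit of a word can be found in constant time~\cite{FW}. Since $O(w)$-bit words can be simulated with constant overhead, we assume that coordinates are less than $2^w$ in absolute value. Amortized bounds start from the empty set, and updates may depend on earlier outputs.

Comparisons of coordinates alone cannot give constant time. A $\frac12$-kernel of $\{0,4,4^2,\dots,4^n\}$ must contain the largest point, so repeatedly deleting that point sorts the input.

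\section{Fast approximate hulls}\label{sec:ds}

The operations are
\[
N\leftarrow\op{Insert}(p),\qquad \op{Delete}(N),\qquad Q\leftarrow\op{Kernel}(\,),
\]
where $N$ is a pointer to the inserted point.

Let $D=d+1$. All sets of vectors below are multisets whose members have distinct names. For $X\subset\mathbb R^D$ and a linear functional $u$, put $h(X,u)=\max_{x\in X}|u(x)|$, with $h(\emptyset,u)=0$. Call $Q\subseteq X$ an \emph{$\eps$-core} of $X$ if $h(Q,u)\ge(1-\eps)h(X,u)$ for all $u$. A union of $\eps$-cores is an $\eps$-core of the union, and an $\eps'$-core of an $\eps$-core is an $(\eps+\eps')$-core.

\subsection{Geometric reductions}

\begin{lemma}\label{lift}
If $\{(q,1):q\in Q\}$ is an $\eps$-core of $\{(p,1):p\in P\}$, then $Q$ is an $\eps$-kernel of $P$.
\end{lemma}

\begin{proof}
Given $v$, let $t$ be the midpoint of the range of $\langle v,\cdot\rangle$ on $Q$, and let $u(x,z)=\langle v,x\rangle-tz$. The maximum of $|u|$ is $\wid(Q,v)/2$ on the lift of $Q$, and at least $\wid(P,v)/2$ on the lift of $P$.
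\end{proof}

Write $G(y_1,\dots,y_t)$ for the determinant of the matrix of inner products $\langle y_i,y_j\rangle$, with $G()=1$. For independent $\rho_1,\dots,\rho_t$, the value $G(\rho_1,\dots,\rho_t,x)$ is $G(\rho_1,\dots,\rho_t)$ times the squared distance from $x$ to their span. If $x=\sum\lambda_s\rho_s$, Cramer's rule gives $\lambda_s=\Delta_s/G(\rho_1,\dots,\rho_t)$, where $\Delta_s$ is a fixed integer polynomial in the coordinates. We call the $\lambda_s$ the \emph{coefficients} of $x$.

\begin{lemma}\label{coef}
Let $\rho_1,\dots,\rho_t$ be independent, let $x$ lie in their span, and let $d_s(y)$ be the distance from $y$ to the span of $\rho_1,\dots,\rho_{s-1}$. Suppose that $d_s(y)\le B\,d_s(\rho_s)$ for every $s$ and every $y\in\{x,\rho_{s+1},\dots,\rho_t\}$. Then the coefficients of $x$ are at most $(B+1)^D$ in absolute value.
\end{lemma}

\begin{proof}
Let $e_s$ be the unit vector along the component of $\rho_s$ orthogonal to $\rho_1,\dots,\rho_{s-1}$. Then $\langle\rho_s,e_s\rangle=d_s(\rho_s)$, and $|\langle y,e_s\rangle|\le d_s(y)$ for every $y$. Taking the inner product of $x=\sum\lambda_i\rho_i$ with $e_s$ gives $|\lambda_s|\le B(1+\sum_{i>s}|\lambda_i|)$. Thus $1+\sum_{i\ge s}|\lambda_i|$ grows by a factor of at most $B+1$ each time $s$ decreases.
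\end{proof}

A vector $\rho$ is \emph{$(\Lambda,c)$-deep} in $X$ if, for every $u$, at least $c|X|$ members $x$ of $X$ satisfy $|u(\rho)|\le\Lambda|u(x)|$. Say that a tuple of vectors \emph{covers} $x$ if $x$ is a combination of independent entries of the tuple with coefficients in $[-1,1]$. The \emph{leader} of $X$ is the member covered by the most tuples in $X^{2D}$, with ties broken by name.

We use one external result~\cite{Mat,CM}. For fixed $D$ and $\alpha>0$, given $X\subset\mathbb R^D$, a deterministic $O(|X|)$-time algorithm finds a subset $A$ of constant size such that the fractions of $A$ and of $X$ lying in any halfspace differ by at most $\alpha$. It examines the points only through sign tests of constant degree.

\begin{lemma}\label{deep}
The leader of a nonempty set $X$ is $(D,\frac1{4D})$-deep in $X$. A $(D,\frac1{8D})$-deep member of $X$ can be found in $O(|X|)$ time.
\end{lemma}

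\begin{proof}
Among any $2D+1$ vectors, choose a basis of their span that maximizes $G$. Exchanging the $s$th basis vector for another vector multiplies $G$ by $\lambda_s^2$, so the basis covers all the others. Hence at least $D+1$ of the vectors are each covered by the remaining $2D$.

By symmetry, a random member of $X$ is covered by an independent random tuple in $X^{2D}$ with probability more than $1/2$. So more than half of the tuples cover the leader $\rho$. For any $u$, each of these tuples has an entry $x$ with $|u(\rho)|\le D|u(x)|$. By the union bound, such $x$ form at least a $\frac1{4D}$ fraction of $X$.

For the second claim take $\alpha=\frac1{16D}$ and return the leader $\rho$ of $A$. The set $\{x:|u(\rho)|\le D|u(x)|\}$ is either the whole space or a disjoint union of two halfspaces. It therefore contains at least a $\frac1{4D}-2\alpha$ fraction of $X$.
\end{proof}

Next we define a core that tolerates deletions. Fix a set $Y$, an integer $r\ge0$, and a power $\zeta$ of $1/2$. An independent sequence $y_1,\dots,y_t$ in $Y$, possibly empty, is \emph{admissible} if each $y_s$ is among the $r+1$ members of $Y$ with the largest value of $G(y_1,\dots,y_{s-1},\cdot)$. Ties are broken by name.

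For each admissible sequence, divide $\mathbb R^t$ into half-open cubes of side $\zeta$. For each cube meeting $[-2^D,2^D]^t$, consider the members of $Y$ that lie in the span of the sequence and have their coefficients in that cube. Keep the first $r+1$ of them by name, or all of them if there are fewer. Let $\op{Select}(Y)$ be the set of members that are kept at least once.

\begin{lemma}\label{select}
$\op{Select}(Y)$ has $O((r+1)^{D+1}\zeta^{-D})$ members. For every set $Z$ of at most $r$ names, $\op{Select}(Y)\setminus Z$ is a $(D\zeta)$-core of $Y\setminus Z$.
\end{lemma}

\begin{proof}
There are $O((r+1)^D)$ admissible sequences, which gives the size bound.

Choose $y_1,y_2,\dots$ from $Y\setminus Z$ greedily, each maximizing $G(y_1,\dots,y_{s-1},\cdot)$, until they span $Y\setminus Z$. Only members of $Z$ can outrank $y_s$, so the sequence is admissible. By Lemma~\ref{coef} with $B=1$, every $y\in Y\setminus Z$ has its coefficients in $[-2^D,2^D]$. Some $y'\notin Z$ is kept from the cube of $y$, and
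\[
|u(y)-u(y')|\le\zeta\sum_s|u(y_s)|\le D\zeta\,h(Y\setminus Z,u).\qedhere
\]
\end{proof}

\subsection{Packed words}

A \emph{circuit of width $\ell$} computes on $\ell$-bit two's-complement integers. Its gates are constants, sums of any number of operands modulo $2^\ell$, products of two operands modulo $2^\ell$, bitwise conjunctions of two operands, and extractions of a fixed range of bits. Its size is the number of gates and wires. Its inputs, and likewise its outputs, are stored side by side in fields of prescribed lengths at most $\ell$.

\begin{lemma}\label{pack}
After $(s\ell)^{O(1)}$ preprocessing, a circuit of constant depth, size $s$ and width $\ell\ge\log s$ can be evaluated in $O(\lceil s^3\ell/w\rceil^2)$ time.
\end{lemma}

\begin{proof}
We first show how to route data. Suppose we have an $L$-bit string and $s$ fixed requests. Each request copies a range of the string to a field of an $L$-bit output. Ranges sent to the same field are to be added, and the field has room for the sum.

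Use $s$ zones of $4L$ bits. One multiplication by a constant puts a copy of the string in each zone, shifted so that in zone $i$ the range of request $i$ lies $L$ bits above its target position. A mask erases everything else. Multiplication by $\sum_{i<s}2^{4Li}$ then leaves the sum of all the zones in zone $s-1$, and no carry crosses a zone boundary. This takes $O(1)$ operations on $O(sL)$-bit integers.

Now evaluate the circuit layer by layer, using fields of length $2\ell$. Sums, extractions and changes of format are routings. For conjunctions, route the operands into two aligned strings. For products, route the operands of gate $i$ to field $i$ of one string and field $si$ of another, and multiply the strings. Field $(s+1)i$ of the result holds the product for gate $i$. Throughout, $L=O(s^2\ell)$, and schoolbook multiplication gives the time bound.
\end{proof}

Such circuits can evaluate a fixed polynomial and test its sign. Using sums, they can count, and hence compute Boolean functions such as unbounded conjunctions and disjunctions. They can rank the entries of a list by comparing all pairs. They can move an entry to a computed position, by summing over all entries the product of the entry and an indicator.

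In particular, there are constant-depth circuits for filtering and concatenating lists of vectors, for finding a leader, and for \op{Select}. The last two try all tuples in parallel. Their sizes are polynomial in the length of the list and in $1/\zeta$, with an exponent that depends only on $D$.

\subsection{Intermediate data structure}\label{sec:inter}

We first obtain constant time at the price of a larger core. The construction also introduces the tree used in the full recursion.

An \emph{anchor tree} with parameter $\beta$ distributes integer vectors. Each vertex has a \emph{frame} and an \emph{outlet}. The frame of the root is empty. Every other vertex extends the frame of its parent by an \emph{anchor}, chosen from among the vectors passed to it. A vertex with frame $\rho_1,\dots,\rho_t$ passes on a vector $x$ according to the integer $g=G(\rho_1,\dots,\rho_t,x)$:
\begin{itemize}
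\item if $g=0$, then $x$ goes to the outlet of the vertex;
\item otherwise $x$ goes to child number $\lfloor(\log_4g)/\beta\rfloor$.
\end{itemize}
Whenever an anchor is changed, everything below that vertex, including its outlet, is discarded.

Frames are independent, so the depth is at most $D$. With $b$-bit coordinates, each vertex has $O(1+b/\beta)$ children. Two vectors passed to the same child are at distances from the span of the parent's frame that differ by a factor of at most $2^\beta$. A vector at an outlet has passed through every vertex on the path to it, and each anchor has passed through the vertices above it. So Lemma~\ref{coef} shows that
\begin{equation}\label{bound}
\text{every vector at an outlet has coefficients of absolute value at most }2^{D(\beta+1)}.
\end{equation}

\begin{lemma}\label{large}
An $\eps$-core of a dynamic set of $n$ vectors can be maintained in an array of $M=(w/\eps)^{O(1)}$ slots, each holding at most one vector. The amortized time and the amortized number of slot changes per update are $O(1)$. The space is $O(n+M)$.
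\end{lemma}

\begin{proof}
Use an anchor tree with $\beta=1$. Let $\zeta$ be the largest power of $1/2$ with $D^2\zeta\le\eps$. A slot is specified by the sequence of child numbers leading to an outlet, together with a cube of side $\zeta$ in the range~(\ref{bound}). Each slot has a doubly linked list of the vectors at that outlet whose coefficients lie in that cube, and it holds the first of them. Vertices are also stored in an array indexed by child numbers.

Each nonroot vertex has a list of its current vectors, a number $N$, and a counter. A vertex is created when it first receives a vector. That vector is its anchor, $N$ is $1$, and the counter is $0$.

A deletion removes the vector from its lists and increments the counters on its path. We then \emph{reset} the highest vertex, if any, whose counter has reached $N/(8D)$. To reset a vertex, discard everything below it, and remove it if it is empty. Otherwise let $N$ be its number of vectors, choose a deep anchor by Lemma~\ref{deep}, zero the counter, and pass the vectors on again.

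Let $X$ be the current set. Between updates every counter is below $N/(8D)$. So for each anchor $\rho$ and each $u$, one of the vectors witnessing the depth of $\rho$ is still present, and $|u(\rho)|\le D\,h(X,u)$. The values of $u$ on two vectors of one slot thus differ by at most $D^2\zeta\,h(X,u)$. The slots therefore hold an $\eps$-core.

Suppose a vertex receives $a$ vectors from its parent during its lifetime. Its size at a reset is at most the previous $N$ plus the arrivals since then. The previous $N$ is at most $8D$ times the number of deletions counted, and it counts at most $a$ deletions in all. So the vertex passes on at most $(2+8D)a$ vectors, in $O(a)$ time. Discarding a record is charged to its creation. Since the depth is at most $D$, the lemma follows.
\end{proof}

\subsection{Full recursion}\label{sec:full}

We now maintain a core of constant size for a small set of full-length vectors.

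\begin{lemma}\label{small}
There is a constant $\delta>0$ such that the following holds when $w$ is sufficiently large and $1/\eps\le w$. Let $m=2\lfloor w^\delta\rfloor$. An $\eps$-core of size $O(\eps^{-D})$ of a set of at most $m/2$ vectors can be maintained in $\eps^{-O(1)}$ amortized time per update, with $w^{O(1)}$ space and initialization time.
\end{lemma}

The proof occupies the rest of this subsection.

\Paragraph{Parameters}
Put
\[
c=\frac1{64D^2},\qquad C=2+\frac2c,\qquad R=2C^D .
\]
A further constant $\kappa$, depending only on $D$, is fixed in the analysis. Level $j\ge0$ has batch size, precision and error
\[
r_j=R^j,\qquad b_j=\lceil w/\kappa^j\rceil,\qquad \eta_j=\frac{\eps}{10\cdot2^j}.
\]
Only levels with $r_j\le m$ will occur. Choose $\delta\le1/4$ so small that $b_{j+1}\ge\sqrt w$ for all of them.

Let $\beta_j=\lfloor b_{j+1}/(2D)\rfloor$. Let $\gamma_j$ be the least integer with $2D^32^{-\gamma_j}\le\eta_j/10$, so that $\gamma_j=O(\log w)$. Let $\zeta_j$ be the largest power of $1/2$ with $D\zeta_j\le\eta_j/10$.

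\Paragraph{Names}
Inserted vectors receive the names $2^0,2^1,\dots,2^{m-1}$ in turn. When the names run out, we start afresh and reinsert the at most $m/2$ current vectors. This increases the number of updates by only a constant factor.

A set of names is an $m$-bit mask, and one global mask records which names are \emph{live}. The others are \emph{dead}. The size of a set of names can be computed in constant time by Lemma~\ref{pack}, using $m$ one-bit inputs and width $O(\log m)$.

\Paragraph{Nodes and summaries}
A \emph{node} of level $j$ stores named integer vectors $x_i$ whose coordinates are less than $2^{b_j}$ in absolute value. A \emph{packet} is a list of at most $r_j$ such vectors, stored in packed form. A \emph{pile} is a list of packets, all full except possibly the last.

A node has one operation, $\op{Update}(S)$, which adds the packet $S$ and returns a \emph{summary}. Let $X$ be the set of live vectors that the node has been given. A summary is a list $Y$ of vectors $y_i$ bearing distinct names from $X$. It must satisfy the following for every set $Z$ of at most $r_j$ names and every $u$, where $h=h(X\setminus Z,u)$:
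\begin{align}
|u(y_i)-u(x_i)|&\le\eta_jh\quad\text{for all }y_i\in Y\setminus Z,\tag{S1}\\
h(Y\setminus Z,u)&\ge(1-\eta_j)h .\tag{S2}
\end{align}
The $y_i$ are allowed to be approximate because there is no time to fetch the exact vectors of a summary one by one.

There is a single node of level $0$. To insert $x$, we make its name live and call $\op{Update}(\{x\})$ on that node. To delete a vector, we make its name dead and call $\op{Update}(\emptyset)$. By (S1) and (S2) with $Z=\emptyset$, the original vectors named in the returned summary form a $2\eta_0$-core. This is the core we report.

\Paragraph{Inside a node}
A node of level $j$ contains an anchor tree with parameter $\beta_j$. Each vertex has $O(\kappa)$ children, so the tree has constant size. The root simply passes packets on, splitting them by destination.

Every other vertex appends the packets it receives to its own pile, and is either \emph{open} or \emph{closed}. An open vertex has no anchor and passes nothing on. Vertices are created open, and an open vertex is reset when its pile reaches $4r_j/c$ vectors. A closed vertex has an anchor and passes on each packet it receives.

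To \emph{reset} a vertex, discard everything below it and drop the dead vectors from its pile. Let $N$ vectors remain. If $N<4r_j/c$, the vertex is left open. Otherwise it is closed, as follows:
\begin{itemize}
\item record the set of its $N$ names;
\item compute the leader of each full packet, and take as anchor a $(D,\frac1{8D})$-deep member of the set of leaders;
\item pass on the pile, packet by packet.
\end{itemize}
There are at least $N/(2r_j)$ full packets. By Lemma~\ref{deep}, for every $u$ the anchor $\rho$ therefore satisfies $|u(\rho)|\le D^2|u(x)|$ for at least
\[
\frac1{8D}\cdot\frac N{2r_j}\cdot\frac{r_j}{4D}=cN
\]
of the recorded vectors $x$.

Each outlet has a \emph{waiting pile}. Once $r_{j+1}$ vectors are waiting, they are removed, converted, and handed as one packet to a node of level $j+1$ that belongs to the outlet. That node is created when first needed. The outlet stores the last summary its node returned. The waiting vectors have distinct names, so level $j+1$ occurs only if $r_{j+1}\le m$.

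For an outlet with frame $\rho_1,\dots,\rho_t$, the conversion takes $x=\sum\lambda_s\rho_s$ to an integer vector $x'$ with
\[
|x'_s-2^{\gamma_j}\lambda_s|\le2\quad(s\le t),\qquad x'_s=0\quad(s>t).
\]
To compute it, take $E=O(b_j)$ large enough that $|\Delta_s|\le2^E$ always holds. Find $I=\lfloor2^{E+\gamma_j}/G(\rho_1,\dots,\rho_t)\rfloor$ by one division, and let $x'_s=\lfloor\Delta_sI/2^E\rfloor$. By~(\ref{bound}),
\[
|x'_s|\le2^{D(\beta_j+1)+\gamma_j}+2<2^{b_{j+1}}
\]
for large $w$, as level $j+1$ requires. The linear map $T(y)=2^{-\gamma_j}\sum_{s\le t}y_s\rho_s$, where $y_s$ is the $s$th coordinate of $y$, approximately undoes the conversion.

The operation $\op{Update}(S)$ has four steps.
\begin{enumerate}
\item From the top down, reset each closed vertex that has more than $cN/2$ dead names among its $N$ recorded names.
\item Let the root pass on $S$.
\item For each outlet whose stored summary has more than $r_{j+1}-r_j$ dead names, call $\op{Update}(\emptyset)$ on its node and store the result.
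\item Let $Y^*$ consist of the live vectors in the piles of open vertices, the live vectors in waiting piles, and the images under $T$ of the live entries of stored summaries. Return $\op{Select}(Y^*)$, with $r=r_j$ and $\zeta=\zeta_j$.
\end{enumerate}

\Paragraph{Analysis of the error}
We prove (S1) and (S2) by downward induction on $j$. Consider Step~4 of a call at level $j$. Fix $Z$ and $u$, and put
\[
h=h(X\setminus Z,u),\qquad\theta=\eta_j/10,\qquad\eta=\eta_{j+1}=\eta_j/2 .
\]
Every member of $X$ is in the pile of an open vertex, is in a waiting pile, or has been handed to the node of a current outlet. Exactly one of these holds.

Let $\rho$ be an anchor. At least $cN$ recorded vectors $x$ have $|u(\rho)|\le D^2|u(x)|$. Step~1 ensures that at least $cN/2\ge2r_j$ of them are live, so one of them is in $X\setminus Z$. Hence $|u(\rho)|\le D^2h$. It follows that every vector $x_i$ handed through a current outlet, whether live or dead, satisfies
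\begin{equation}\label{round}
|u(x_i)-u(Tx_i')|\le2D\cdot2^{-\gamma_j}\cdot D^2h\le\theta h .
\end{equation}

Fix an outlet that has a node. Let $X'$ be the set of vectors of that node that were live at its last call, and let $Y'$ be the summary it returned. Let $Z'$ consist of $Z$ and the names in $Y'$ that are now dead. Step~3 ensures that $|Z'|\le r_{j+1}$. So the induction hypothesis applies to $Z'$ and the functional $u\circ T$. Put $h'=h(X'\setminus Z',u\circ T)$.

The set $X'\setminus Z'$ may contain dead vectors, so we must first bound $h'$. If $h'>0$, then (S2) and (S1) give a name $i$ in $Y'\setminus Z'$ with $|u(Tx'_i)|\ge(1-2\eta)h'$. This name is live and is not in $Z$. By~(\ref{round}) we get $(1-2\eta)h'\le(1+\theta)h$, and so $h'\le1.2\,h$. Each $y_i\in Y'\setminus Z'$ therefore satisfies
\[
|u(Ty_i)-u(x_i)|\le\eta h'+\theta h\le0.7\,\eta_jh .
\]
The members of $Y^*$ that come from piles are exact. Thus (S1) holds for $Y^*$, and hence for its subset $\op{Select}(Y^*)$.

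For (S2), assume $h>0$ and let $x_i\in X\setminus Z$ attain $h$. If $x_i$ is in an open or waiting pile, then it belongs to $Y^*$. Otherwise it was handed through an outlet, and for that outlet $x'_i\in X'\setminus Z'$. Then $h'\ge(1-\theta)h$ by~(\ref{round}), and (S2) at level $j+1$ gives
\[
h(Y^*\setminus Z,u)\ge(1-\eta)(1-\theta)h\ge(1-0.6\,\eta_j)h .
\]
By Lemma~\ref{select}, $\op{Select}$ loses a further fraction of at most $\eta_j/10$. This proves (S2).

\Paragraph{Analysis of the packing}
By Lemma~\ref{select}, a summary of level $j$ has $O((r_j+1)^{D+1}\eta_j^{-D})$ entries. In particular the reported core has size $O(\eps^{-D})$.

The coordinates of these entries are multiples of $2^{-\Gamma_j}$, where $\Gamma_j$ is the sum of $\gamma_i$ over the levels $i\ge j$ that occur. Thus $\Gamma_j=O(\log^2w)$. By (S1) with $Z=\emptyset$, the coordinates are less than $2^{b_j+1}$ in absolute value. Since $b_j\ge\sqrt w$, all numbers used at level $j$ have $O(b_j)$ bits. This includes names, masks, and the values of fixed polynomials in the coordinates.

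Each of the following is therefore done by $O(1)$ constant-depth circuits of width $O(b_j)$:
\begin{itemize}
\item appending a packet to a pile, or removing the dead vectors from a packet;
\item splitting a packet by destination, or finding its leader or its set of names;
\item converting $r_{j+1}$ waiting vectors;
\item all of Step~4.
\end{itemize}
Frames and the live mask are inputs to these circuits, so each level needs only $O(1)$ different circuits. They are preprocessed during initialization.

The lists involved have $O(((2R)^j/\eps)^{D+1})$ entries. So the circuits have size $s_j=O(((2R)^j/\eps)^a)$ for some exponent $a$. The hidden factor depends on $\kappa$, through the size of the anchor tree, but $a$ depends only on $D$. We now fix $\kappa=(2R)^{3a}$. Then $s_j^3b_j=O(\eps^{-3a}w)$. By Lemma~\ref{pack}, each evaluation takes $O(\eps^{-6a})$ time, \emph{at every level}.

\Paragraph{Analysis of the time}
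Consider a sequence of $\nu$ updates. Let $A_j$ be the total number of vectors given to nodes of level $j$, including nodes that are later discarded. Then $A_0\le\nu$.

Suppose a nonroot vertex receives $a'$ vectors from its parent during its lifetime. Each time it is closed, its number $N$ is at most the previous such number, if any, plus the arrivals since then. The previous closed period ended with more than $c/2$ of its recorded names dead. Those names were live when they were recorded, so no name is counted in this way twice. The numbers $N$ therefore sum to at most $(1+2/c)a'$. The vertex also passes on at most $a'$ vectors as they arrive, for a total of at most $Ca'$. Since the anchor tree has depth at most $D$,
\begin{equation}\label{traffic}
A_{j+1}\le C^DA_j,\qquad\text{and so}\qquad A_j/r_j\le2^{-j}\nu .
\end{equation}

Next we count calls. Level $0$ receives $\nu$ calls. For $j\ge1$, there are $A_j/r_j$ calls with a nonempty packet, since these packets are full. A call with an empty packet is made only when at least $r_j-r_{j-1}\ge r_j/2$ of the node's names have died since its previous call. There are at most $2A_j/r_j$ of these. So level $j$ receives $O(2^{-j}\nu)$ calls.

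Finally we count the work inside the nodes of level $j$, in units of one circuit evaluation. Apart from resets and the handling of packets, a call takes $O(1)$ units. Handling one received packet takes $O(1)$ units and sends $O(1)$ packets one step deeper in the anchor tree. Resets cost the following.
\begin{itemize}
\item Cleaning the pile of an open vertex takes $O(1)$ units, charged to the packet that triggered the reset.
\item Cleaning the pile of a closed vertex takes $O((N+a'')/r_j)$ units, where $N\ge r_j$ is its recorded number and $a''$ counts the arrivals since it was closed.
\item Closing a vertex with $N$ vectors takes $O(N/r_j)$ units and sends $O(N/r_j)$ packets. Here Lemma~\ref{deep} is applied to only $O(N/r_j)$ leaders.
\end{itemize}
Over all vertices of level $j$, the numbers $N$ and $a''$ sum to $O(A_j)$, as shown above. Discarding a record is charged to its creation. Since anchor trees have constant depth, level $j$ takes $O(2^{-j}\nu+A_j/r_j)$ units, which is $O(2^{-j}\nu)$ by~(\ref{traffic}).

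Summing over the levels gives $O(\nu)$ units. At any time a name occurs in at most one node per level, so the space is $w^{O(1)}$. This proves Lemma~\ref{small}.\qed

\subsection{Combining the structures}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lift} it suffices to maintain an $\eps$-core of the lifted points.

There is a constant $a_0$ such that Lemma~\ref{large} uses at most $w^{a_0}$ slots whenever its error parameter is at least $1/w$. Let $f=\lceil\sqrt m\,\rceil$, and fix a constant $H$ with $f^H\ge w^{a_0}$. Put $\eps'=\eps/(H+1)$, and let $q=O(\eps^{-D})$ bound the size of the core in Lemma~\ref{small} for error $\eps'$. There is a constant $\sigma>0$ such that, if $w$ is large and $1/\eps\le w^\sigma$, then $1/\eps'\le w$ and $qf\le m/2$.

In this case run Lemma~\ref{large} with error $\eps'$, and make its slots the leaves of a tree of degree $f$ and height $H$. Each internal vertex uses Lemma~\ref{small} to maintain an $\eps'$-core of the union of the cores of its children. That union has at most $qf\le m/2$ vectors.

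When a slot changes, walk up the tree. At each vertex, delete the old core of the changed child and then insert its new core. This makes $O(Hq)$ updates in all, and an update to the point set changes $O(1)$ slots in the amortized sense. The root holds an $\eps$-core, since the errors add over $H+1$ stages. The bounds on time and space follow from the two lemmas.

In the remaining case $w=\eps^{-O(1)}$. Run Lemma~\ref{large} with error $\eps/2$; it has $\eps^{-O(1)}$ slots. After each update, apply \op{Select} directly to their contents, with $r=0$ and $\zeta$ the largest power of $1/2$ that is at most $\eps/(2D)$. This takes $\eps^{-O(1)}$ time.
\end{proof}

\section{Conclusions}\label{sec:concl}

For fixed dimension and error, deletions and affine-invariant accuracy cost only a constant factor over the simplest approximate hull structure. The result settles the asymptotic amortized update time. Its constants are large, and we make no claim about practical speed.

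Two questions remain. Our bound is amortized, and we do not know a worst-case constant bound. Our dependence on $1/\eps$ is a polynomial whose degree grows with $d$. It would be interesting to support updates and extreme-point queries in constant time for $\eps=1/\mathrm{polylog}(n)$, the accuracy reached in~\cite{MVY} for ordered sets, with the kernel represented implicitly.

The recursion on precision may apply elsewhere. It uses a way to shorten the numbers by any constant factor while increasing the number of updates by a fixed factor, together with a summary that survives a batch of deletions. Coresets for clustering with a constant number of centers are a natural next case.

\end{document}
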